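\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Sig}{\Sigma}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Aa}{\mathrm{Area}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Sharp bounds for tiles]{Sharp bounds for the hyperbolic tessellations of half-translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen attached to every half-translation surface with marked points a tessellation of the hyperbolic plane, and showed that each tile has finitely many sides and area at most $\pi$. We prove that, unless this tessellation is the Farey tessellation, each tile has area at most $2\arcsin\frac{\sqrt5-1}{2}=1.3324\ldots$ This constant is attained by the golden L. We also prove that in genus $g$ with $n$ marked points a tile has $O((g+n)^2)$ sides, and that the exponent is optimal. Finally, we prove Bowman's conjecture that the tiles of the iso-Delaunay tessellation have area at most $\pi$, and we determine the case of equality.
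\end{abstract}

\maketitle

\section{Introduction}

\subsection{Embedded triangles and the areas of the tiles}
Let $M$ be a compact half-translation surface, and let $\Sig\subset M$ be a nonempty finite set containing its cone points. An {\em embedded triangle} is a Euclidean triangle in $M$ whose vertices lie in $\Sig$ and whose remaining points are embedded in $M\setminus\Sig$. The {\em slope} of a vector $(v_1,v_2)$ is $v_1/v_2$, viewed as a boundary point of the upper half plane $\Hh$. The slopes of the sides of an embedded triangle span an ideal triangle. We write $\Lc$ for the set of sides of all these ideal triangles.

Nguyen \cite[Th.~1.3]{Ng} proved that $\Lc$ is locally finite and cuts $\Hh$ into convex polygons, each with finitely many sides and area at most $\pi$. The resulting tessellation $\Pi(M,\Sig)$ is unchanged under half-translation coverings. (The marked set of a covering is always the full preimage of the marked set below.)

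We say that $(M,\Sig)$ is {\em of Farey type} if its orienting cover is a translation covering of a flat torus with one marked point. These are exactly the surfaces for which $\Pi(M,\Sig)$ is the Farey tessellation, up to isometry \cite[Th.~1.5]{Ng}. Their tiles are ideal triangles, of area $\pi$. Our main result is the optimal bound for all other surfaces. Set
$$
\tau=\frac{\sqrt5-1}{2},\qquad \Theta_0=2\arcsin\tau=1.3324\ldots
$$

\begin{Theorem}\label{thm:area}
If $(M,\Sig)$ is not of Farey type, then every tile of $\Pi(M,\Sig)$ has area at most $\Theta_0$. The golden L, marked at its cone point, has a tile of area $\Theta_0$.
\end{Theorem}

Thus no tile of any surface has area in $(\Theta_0,\pi)$, and a single tile of area greater than $\Theta_0$ forces the whole tessellation to be the Farey tessellation.

\subsection{The number of sides}
The finiteness of the number of sides is obtained in \cite{Ng} by a compactness argument, which gives no uniform estimate, even among the tiles of one surface. There is in fact a bound that depends only on the topology.

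\begin{Theorem}\label{thm:sides}
There is an absolute constant $C$ such that, if $M$ has genus $g$ and $|\Sig|=n$, then every tile of $\Pi(M,\Sig)$ has at most $C(g+n)^2$ sides. For every $k\geq1$, there is a torus with $3k$ marked points that has a tile with at least $k^2$ sides.
\end{Theorem}

The exponent is therefore optimal. We do not determine the best constant $C$.

\subsection{The iso-Delaunay tessellation}
A point of $\Hh$ determines a flat metric on $M$ up to scale, and hence a Delaunay decomposition of $(M,\Sig)$. The two-dimensional regions on which this decomposition is constant are the tiles of the {\em iso-Delaunay tessellation} of Veech \cite{Vee11} and Bowman \cite{Bow:thesis,Bow10}. This tessellation is also unchanged under coverings, and is the Farey tessellation for surfaces of Farey type. Its tiles have at most $6g-6+3n$ sides; by Theorem~\ref{thm:sides}, this linear bound has no analogue for $\Pi(M,\Sig)$.

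As recorded in \cite[\S1.1]{Ng}, Bowman \cite{Bow:thesis} conjectured that the area bound $\pi$ holds for iso-Delaunay tiles, and no bound on their areas was known. We prove the conjecture.

\begin{Theorem}\label{thm:Del}
Every tile of the iso-Delaunay tessellation of $(M,\Sig)$ has area at most $\pi$. There is a tile of area $\pi$ if and only if $(M,\Sig)$ is of Farey type.
\end{Theorem}

\subsection{Related work and methods}
Work following \cite{Ng} has dealt with the rigidity and coarse geometry of saddle connection graphs \cite{Pan,DRT,DPRT}, and with the convexity of iso-Delaunay regions in strata \cite{FZ}. We know of no later estimate on the tiles of either tessellation.

We view a tile of $\Pi(M,\Sig)$ as a family of metrics in which no embedded triangle has a right angle. If the tile is large, we show that all Delaunay triangles are acute, and then that they fit together as in a lattice (Section~\ref{sec:area}). The construction of triangles by flowing a saddle connection is taken from \cite[Lem.~3.1]{Ng}. Theorem~\ref{thm:sides} is proved in Section~\ref{sec:sides}.

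For Theorem~\ref{thm:Del} (Section~\ref{sec:Del}), we combine the cotangent weights used in \cite{BS,Bow10} with Selling's formula \cite{Sel}. This reduces the conjecture to an inequality for convex hyperbolic polygons. Our proof of that inequality is modelled on the contact point argument of John \cite{John}, and uses the $\lambda$-lengths of Penner \cite{Pen}.

\section{Quadratic forms and hyperbolic area}\label{sec:forms}
Passing to the orienting cover, we assume from now on that $M$ is a translation surface. We identify polygons in $M$ with their developments in $\R^2$. By \cite[Lem.~2.1]{Ng}, a triangle that is isometrically immersed in $M$ and meets $\Sig$ exactly at its vertices is an embedded triangle.

\subsection{Coordinates}
To $z\in\Hh$ we attach the quadratic form $Q_z(v)=|v_1-zv_2|^2$, with polar form $Q_z(\cdot,\cdot)$. This identifies $\Hh$ with the set of Euclidean metrics on $\R^2$ up to scale. Linear changes of coordinates act by isometries. The geodesic joining two slopes is the set of metrics in which the two directions are orthogonal. Consequently, a triangle is acute exactly in the interior of its ideal triangle.

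Given a basis $(u,v)$ of $\R^2$, we define two functions on $\Hh$:
$$
x=\frac{Q(u,v)}{Q(u)},\qquad y=\frac{Q(u,v)}{Q(v)}.
$$
They have the same sign, and $xu$ is the orthogonal projection of $v$ on $\R u$. Choose linear coordinates with $u=(1,0)$ and $v=(0,-1)$. We call this the {\em $u$-picture}. In it, $u$ has slope $\infty$, $v$ has slope $0$, $x=\Re z$ and $y=\Re(1/z)$. Put
$$
\Theta(t)=2\arcsin\sqrt t=\int_0^t\frac{ds}{\sqrt{s(1-s)}},
$$
so that $\Theta_0=\Theta(\tau^2)$. Note that $\tau^2=1-\tau$. From $(\Im z)^2=x/y-x^2$, the area element on either side of the geodesic $x=0$ is
\begin{equation}\label{eq:density}
\frac{dx\,dy}{2\sqrt{xy}\,(1-xy)^{3/2}}=\partial_x\partial_y\big(\Theta(xy)\big)\,dx\,dy.
\end{equation}
Hence, if $0\leq x_0\leq x_1$, $y_1\geq0$ and $x_1y_1\leq1$, then
\begin{equation}\label{eq:box}
\Aa\{x_0\leq x\leq x_1,\ 0\leq y\leq y_1\}=\Theta(x_1y_1)-\Theta(x_0y_1)\leq\Theta\big((x_1-x_0)y_1\big).
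\end{equation}
The inequality holds because $\Theta'$ is convex and symmetric about $1/2$.

\subsection{Two area estimates}
\begin{Lemma}\label{lm:foot}
Let $P\subset\Hh$ have area greater than $\Theta_0$, and let $T$ be a triangle that is acute for all $Q\in P$. As $Q$ ranges over $P$, the foot of an altitude of $T$ cannot stay in a subsegment of relative length $\tau^2$ of the corresponding side.
\end{Lemma}
\begin{proof}
The triangle with vertices $0,u,v$ is acute if and only if $x,y\in(0,1)$. Apply \eqref{eq:box} with $y_1=1$.
\end{proof}

\begin{Lemma}\label{lm:box}
Let $P\subset\Hh$ be an open set on which $x$ and $y$ are bounded. Let $x_0,y_0$ be their infima on $P$, and $x_1,y_1$ their suprema. Then $\Aa(P)\leq\Theta_0$ in each of the following cases.
\begin{itemize}
\item[(a)] $x_0,y_0\geq0$, $x_1y_1\leq1$, and $(x_1-x_0)(y_1-y_0)\leq(1-x_1y_1)^2$.
\item[(b)] $x_0<0<x_1$, both $x_0y_0$ and $x_1y_1$ are at most $\tau^2$, and each of the slopes of $u$ and $v$ is a vertex of some ideal triangle containing $P$.
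\end{itemize}
\end{Lemma}
\begin{proof}
Put $\sigma=\sqrt{x_1y_1}$.

(a) If $\sigma\leq\tau$, use \eqref{eq:box}. Otherwise, bound the density \eqref{eq:density} from below by $1/(2\sqrt{xy})$ on the complement of $[x_0,x_1]\times[y_0,y_1]$ in $[0,x_1]\times[0,y_1]$. This gives
\begin{align*}
\Aa(P)&\leq2\arcsin\sigma-2\sigma+2(\sqrt{x_1}-\sqrt{x_0})(\sqrt{y_1}-\sqrt{y_0})\\
&\leq2\arcsin\sigma-2\sigma+\frac{2(1-\sigma^2)^2}{\sigma}
=2\arcsin\sigma+\frac2\sigma-6\sigma+2\sigma^3.
\end{align*}
The last expression is convex on $[\tau,1]$. Its values at the endpoints are $\Theta_0$ and $\pi-2<\Theta_0$.

(b) Here also $y_0<0<y_1$. Put $\sigma'=\sqrt{x_0y_0}$. By \eqref{eq:box}, the region
$$
R=\{x_0\leq x\leq x_1,\ y_0\leq y\leq y_1\}
$$
has area $2\arcsin\sigma+2\arcsin\sigma'$. Work in the $u$-picture. Since $P$ lies in an ideal triangle with vertex $\infty$, it lies above the semicircle with diameter $[x_0,x_1]$. Exchanging $u$ and $v$, we see that it lies below the semicircle with diameter $[1/y_0,1/y_1]\supset[x_0,x_1]$.

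Let $R_u$ be the part of the strip $x_0\leq x\leq x_1$ above the larger semicircle. Then $R_u\subset R\setminus P$. Its area is at least the width of the strip divided by the radius of that semicircle:
$$
\Aa(R_u)\geq2\,y_1|y_0|\,\frac{x_1-x_0}{y_1-y_0}.
$$
The symmetric region $R_v\subset R\setminus P$ lies below the smaller semicircle, so it is disjoint from $R_u$. The inequality of arithmetic and geometric means gives $\Aa(R_u)+\Aa(R_v)\geq4\sigma\sigma'$. Therefore
$$
\Aa(P)\leq2\arcsin\sigma+2\arcsin\sigma'-4\sigma\sigma'.
$$
The right hand side is convex in each variable separately. Its values at the corners of $[0,\tau]^2$ are $0$, $\Theta_0$, $\Theta_0$ and $2\Theta_0-4\tau^2$. The last of these is less than $\Theta_0$, since $4\tau^2>1.5$.
\end{proof}

\section{Areas of the tiles}\label{sec:area}
Let $P$ be the interior of a tile of $\Pi(M,\Sig)$. Since $P$ is connected and meets no geodesic of $\Lc$, {\em each angle of an embedded triangle is either acute for all $Q\in P$ or obtuse for all $Q\in P$}. The words acute and obtuse will refer to these metrics.

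\subsection{Delaunay triangles}
Call an embedded triangle $ABF$ {\em adapted} to $AB$ if its angles at $A$ and $B$ are acute.

\begin{Lemma}\label{lm:adapted}
Every saddle connection $AB$ has an adapted triangle on each side.
\end{Lemma}
\begin{proof}
Since $P$ is open, we can choose $Q\in P$ so that no saddle connection is orthogonal to $AB$. The orthogonal flow is then minimal (see \cite{MT}). Flow $AB$ toward the given side until it first meets a point $F\in\Sig$. This point lies over the interior of $AB$, and the triangle $ABF$ meets $\Sig$ only at its vertices.
\end{proof}

For any metric, $(M,\Sig)$ has a {\em Delaunay triangulation}. Its vertex set is $\Sig$, and the open circumdisc of each triangle is isometrically immersed in $M\setminus\Sig$. The two angles opposite an edge have sum at most $\pi$. See \cite{MS,BS}.

\begin{Proposition}\label{prop:acute}
If $\Aa(P)>\Theta_0$ and $Q_0\in P$, then every Delaunay triangle for $Q_0$ is acute.
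\end{Proposition}
\begin{proof}
Suppose that a Delaunay triangle $ABC$ is obtuse at $B$, and put $B$ at the origin. Let $ABF$ be any triangle adapted to $AB$ on the side of $C$. Write $F=f_1A+f_2C$, with $f_2>0$. Since $Q_0(F,A)>0>Q_0(A,C)$, we also have $f_1>0$.

The immersions of the triangle $ABF$ and of the circumdisc of $ABC$ agree on their convex intersection. Hence $F$ is not in the open circumdisc, which means that
$$
f_1Q_0(F,A)+f_2Q_0(F,C)=Q_0(F)\geq f_1Q_0(A)+f_2Q_0(C).
$$
As $Q_0(F,A)<Q_0(A)$, it follows that $Q_0(F,C)>Q_0(C)$. Thus the linear form
$$
\lambda(X)=\frac{Q_0(X,C)}{Q_0(C)}-\frac{Q_0(X,A)}{Q_0(A)}
$$
is positive at $F$. By symmetry, it is negative at the apex of every triangle adapted to $BC$ on the side of $A$.

We claim that the angle $BCF$ is obtuse for all $Q\in P$, even if the triangle $BCF$ is not embedded. For small $t>0$, the triangle with vertices $B,C,tF$ lies in $ABC$. Increase $t$ until a point of $\Sig$ other than $C$ first appears on the segment from $C$ to $tF$. This happens for some $t\leq1$. Taking the point $X$ closest to $C$, we obtain an embedded triangle $BCX$ inside $BCF$.

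The forms $\lambda$ and $Q_0(\cdot,C)$ are positive at $C$ and at $F$, hence at $X$. So $BCX$ is acute at $B$ and is not adapted to $BC$. It is therefore obtuse at $C$. The angle $BCF$ contains the angle $BCX$, and the claim follows.

Now use the coordinates $x,y$ of the basis $(A,-C)$, which are positive on $P$. Adaptedness of $ABF$ and the claim give
$$
0<f_1-f_2x<1,\qquad f_2-f_1y>1\qquad\text{on }P.
$$
In the notation of Lemma~\ref{lm:box}, we get $x_1-x_0\leq1/f_2$ and $x_1y_1\leq1-1/f_2$. Hence $x_1-x_0\leq1-x_1y_1$. By symmetry, $y_1-y_0\leq1-x_1y_1$. Lemma~\ref{lm:box}(a) now gives $\Aa(P)\leq\Theta_0$, a contradiction.
\end{proof}

\subsection{Fans of acute triangles}
\begin{Lemma}\label{lm:two}
Assume that $\Aa(P)>\Theta_0$. If $BAD$ and $BDC$ are acute embedded triangles on opposite sides of $BD$, then the angle $ABC$ is obtuse.
\end{Lemma}
\begin{proof}
The two triangles form a strictly convex quadrilateral, so $ABC$ is an embedded triangle. Suppose that it is acute at $B$. Put $B=0$ and $D=pA+qC$, with $p,q>0$. Then $p<Q(D,A)/Q(A)<1$ on $P$, and Lemma~\ref{lm:foot} gives $p<\tau$. Likewise $q<\tau$.

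Since $Q(D)=pQ(A,D)+qQ(C,D)$ and $Q(C,D)<Q(D)$, we have
$$
1>\frac{Q(A,D)}{Q(D)}>\frac{1-q}{p}>\tau\qquad\text{on }P.
$$
This contradicts Lemma~\ref{lm:foot}, applied to the altitude of $BAD$ from $A$.
\end{proof}

\begin{Proposition}\label{prop:three}
Assume that $\Aa(P)>\Theta_0$. If $VAB$, $VBC$, $VCD$ are acute embedded triangles that are consecutive around $V$, then their angles at $V$ have sum at least $\pi$.
\end{Proposition}
\begin{proof}
Suppose that the sum is less than $\pi$, a condition that does not depend on the metric. Then $VABCD$ is a strictly convex pentagon, and any three of its vertices span an embedded triangle. By Lemma~\ref{lm:two}, the angles $ABC$, $BCD$, $AVC$ and $BVD$ are obtuse.

In particular, the lines $AB$ and $DC$ meet beyond $B$ and $C$. Take their intersection as the origin, and write
$$
B=u,\quad C=v,\quad A=au,\quad D=dv,\quad V=pu+qv,
$$
where $a,d>1$, $p,q>0$ and $p+q>1$. We use the coordinates $x,y$ of the basis $(u,v)$. The angle $ABD$ is acute if and only if $x>1/d$, and the angle $ACD$ is acute if and only if $y>1/a$. Up to symmetry, there are three cases.

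\medskip
\noindent\underline{Case 1:} the angles $ABD$ and $ACD$ are acute. Then the triangles $ABD$ and $ACD$ are acute, because the pentagon has acute angles at $A$ and $D$. Parametrize the line $AD$ affinely, with $A$ at $0$ and $D$ at $1$. Let $b,c,w$ be the parameters of the orthogonal projections of $B,C,V$. We have
$$
Q(V-B,D-A)=Q(B-V,A-V)-Q(B-V,D-V)>0,
$$
since $AVB$ is acute and $BVD$ is obtuse. Thus $b<w$ on $P$, and similarly $w<c$.

In the $(D-A)$-picture, $b,c,w$ are nonconstant affine functions of $\Re z$. The line $AD$ separates $V$ from $B$ and $C$, so $b$ and $c$ vary in one direction and $w$ in the other. It follows that
$$
s:=\sup_Pb\leq\inf_Pw\leq\sup_Pw\leq\inf_Pc.
$$
By Lemma~\ref{lm:foot}, both $s$ and $1-s$ exceed $\tau^2>1/3$.

Cut $P$ at the midpoint of the range of $\Re z$. On one part, $b\in[s/2,s]$. On the other, $1-c\in[s'/2,s']$, where $s'=\sup_P(1-c)\leq1-s$. Apply \eqref{eq:box} with $y_1=1$ to the triangle $ABD$ on the first part, and to $ACD$ on the second. The function $h(t)=\Theta(t)-\Theta(t/2)$ is increasing, so
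$$
\Aa(P)\leq h(s)+h(1-s)\leq h(\tfrac12)+h(\tfrac23)=\frac\pi6+2\arcsin\frac13<1.21<\Theta_0.
$$

\medskip
\noindent\underline{Case 2:} the angle $ABD$ is acute and the angle $ACD$ is obtuse. Then $x>1/d$ and $0<y<1/a$ on $P$. Since $ABC$ is obtuse and $BAD$ is acute, we also have $x<\xi:=\min\{1,a/d\}$. Now
$$
\Big(\xi-\frac1d\Big)\frac1a\leq\xi\Big(1-\frac1a\Big)\frac1a\leq\frac14,
$$
and \eqref{eq:box} gives $\Aa(P)\leq\Theta(1/4)=\pi/3<\Theta_0$.

\medskip
\noindent\underline{Case 3:} both angles are obtuse. Using also that $VAB$ and $VCD$ are acute, we have on $P$
\begin{equation}\label{eq:pentagon}
x<1/d,\qquad y<1/a,\qquad 1<p+qx<a,\qquad 1<q+py<d.
\end{equation}
We use the notation of Lemma~\ref{lm:box}, and make two observations.

First, suppose that $x_1>0$, so that $y_1>0$. By \eqref{eq:pentagon},
$$
p+qx_0\geq1\geq x_1d\geq x_1(q+py_1).
$$
Hence $q(x_1-x_0)\leq p(1-x_1y_1)$. Symmetrically, $p(y_1-y_0)\leq q(1-x_1y_1)$. Therefore
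\begin{equation}\label{eq:plus}
x_1y_1\leq1\quad\text{and}\quad(x_1-x_0)(y_1-y_0)\leq(1-x_1y_1)^2.
\end{equation}

Second, suppose that $x_0<0$, so that $y_0<0$. By \eqref{eq:pentagon}, $|x_0|\leq(p-1)/q$ and $|y_0|\leq(q-1)/p$. We have $Q(u,V-B)>0$ on $P$, and
$$
(p+q-1)u=q(V-C)-(q-1)(V-B).
$$
So $Q(V-C,V-B)/Q(V-B)$ stays in the interval $((q-1)/q,1)$. Lemma~\ref{lm:foot}, applied to $VBC$, gives $(q-1)/q<\tau$. Symmetrically, $(p-1)/p<\tau$. Therefore
\begin{equation}\label{eq:minus}
x_0y_0\leq\tau^2.
\end{equation}

If $x_0\geq0$, then \eqref{eq:plus} and Lemma~\ref{lm:box}(a) give $\Aa(P)\leq\Theta_0$. If $x_1\leq0$, then \eqref{eq:minus} and \eqref{eq:box}, for the basis $(u,-v)$, give the same bound. If $x_0<0<x_1$, then \eqref{eq:plus} implies $\sqrt{x_1y_1}\leq1-x_1y_1$, that is, $x_1y_1\leq\tau^2$. Together with \eqref{eq:minus}, this allows us to apply Lemma~\ref{lm:box}(b), using the ideal triangles of $VAB$ and $VCD$.

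\medskip
In every case $\Aa(P)\leq\Theta_0$, a contradiction.
\end{proof}

\subsection{The golden L}
The golden L is obtained from the union of the rectangles
$$
[0,1]^2,\qquad[1,1+\tau]\times[0,1],\qquad[0,1]\times[1,1+\tau]
$$
by identifying opposite boundary segments. All the corners give a single cone point, which we take as $\Sig$. This surface is not of Farey type, since it has the horizontal periods $1$ and $\tau$.

\begin{Lemma}\label{lm:golden}
For the golden L, no geodesic of $\Lc$ meets the region $P_0$ of points with $0<\Re z<\tau$ lying above the semicircle with diameter $[0,1/\tau]$. This region has area $\Theta_0$.
\end{Lemma}
\begin{proof}
The area is given by \eqref{eq:box} with $x_0=0$ and $x_1=y_1=\tau$.

We first show that no geodesic of $\Lc$ crosses the geodesic $(0,\infty)$. Otherwise, two sides $BA$ and $BC$ of an embedded triangle point into adjacent open quadrants. Say these are the two upper quadrants, and $A$ is not higher than $C$; the other cases are the same. The vertical segment from $B$ and the horizontal segment from $A$ then meet at a point of the triangle that is not a vertex. But the horizontal and vertical separatrices of the golden L are the sides of the three rectangles, and these meet only in $\Sig$.

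Both horizontal cylinders have circumference equal to $1/\tau$ times their height, and the surface is invariant under a quarter turn. So $\Lc$ is invariant under $k\mapsto k+1/\tau$ and $k\mapsto-1/k$. The composite $k\mapsto1/\tau-1/k$ cyclically permutes the vertices of the ideal pentagon $(\infty,1/\tau,1,\tau,0)$. Hence no geodesic of $\Lc$ crosses a side of this pentagon, and those that meet its interior are diagonals. The region $P_0$ lies in the pentagon and meets none of its five diagonals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:area}}
We will use the following observation here and in Section~\ref{sec:Del}.

\begin{Lemma}\label{lm:par}
Suppose that $M$ has a triangulation with vertex set $\Sig$ in which any two adjacent triangles form a parallelogram. Then $(M,\Sig)$ is of Farey type.
\end{Lemma}
\begin{proof}
All the triangles are translates of $T$ or $-T$, for one triangle $T$. Let $\Omega$ be the lattice generated by the sides of $T$. The developing map based at a point of $\Sig$ induces a translation covering $M\to\R^2/\Omega$, under which the preimage of $0$ is $\Sig$.
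\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Suppose that $\Aa(P)>\Theta_0$. Fix $Q_0\in P$ and a Delaunay triangulation for $Q_0$. Its triangles are acute, by Proposition~\ref{prop:acute}.

To each corner of the triangulation, assign the sum of its angle and the next two angles around the same vertex. The mean of all the angles is $\pi/3$, so the mean of these sums is $\pi$. By Proposition~\ref{prop:three}, each sum is at least $\pi$. Hence each sum equals $\pi$.

Develop a bi-infinite strip of adjacent triangles $X_jX_{j+1}X_{j+2}$, $j\in\Z$, turning alternately left and right. Three consecutive triangles meet at $X_j$, so $X_j$ lies on the segment $X_{j-2}X_{j+2}$. Thus the even vertices go to infinity along one line, and the odd vertices along another. The lengths $|X_jX_{j+1}|$ are bounded, so these lines are parallel.

Two adjacent triangles lie in two such strips, one for each pair of opposite sides of their union. They therefore form a parallelogram, and $(M,\Sig)$ is of Farey type by Lemma~\ref{lm:par}. This proves the upper bound. By Lemma~\ref{lm:golden}, it is attained by the golden L.
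\end{proof}

\section{Number of sides of the tiles}\label{sec:sides}

\subsection{Counting saddle connections}
Fix $\theta\in(0,\pi/2)$ and a metric on $M$. Call an oriented saddle connection $s$ {\em $\theta$-wide} if the open isosceles triangle $R_s$ with base $s$ and base angles $\theta$, placed on the left of $s$, is embedded in $M\setminus\Sig$.

\begin{Lemma}\label{lm:wide}
Let $\pi N$ be the sum of the cone angles at the points of $\Sig$. The number of $\theta$-wide saddle connections is at most $C_\theta N^2$, where $C_\theta$ depends only on $\theta$.
\end{Lemma}
\begin{proof}
Divide the directions at the points of $\Sig$ into $kN$ half-open sectors of angle $\pi/k$. It suffices to show that, for $k$ large in terms of $\theta$, a $\theta$-wide saddle connection is determined by its initial and final sectors.

Suppose that $s\neq s'$ share both sectors. After exchanging them, rotating and scaling, their periods are $1$ and $\rho e^{\imath\delta}$, with $0<\delta<\pi/k<\theta$. At the initial point, $s'$ enters $R_s$, and it cannot end there. Thus $\rho\geq\sin\theta/\sin(\theta+\delta)$. At the final point, $s$ traversed backward enters $R_{s'}$, so the same bound holds for $1/\rho$. Hence $w=\rho e^{\imath\delta}-1$ satisfies $\Im w>0$ and $|w|=O_\theta(1/k)$.

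Let $m,m'$ be the midpoints of $s,s'$. Developing from the initial point, we see that the segment with vector $w/2$ issuing from $m$ runs in $R_s$ and ends at $m'$. Developing from the final point, we see that the segment with vector $w/2$ issuing from $m'$ runs in $R_{s'}$ and ends at $m$. So the trajectory of $m$ in the direction of $w$ closes up after the displacement $w$. The points $\frac12+w$ and $\frac12+2w$ of $R_s$ then have the same image in $M$, a contradiction.
\end{proof}

\begin{Lemma}\label{lm:seven}
There is an absolute constant $r$ with the following property. For every tile $P$, there are at most seven points of $\Hh$ such that each geodesic containing a side of $P$ passes within distance $r$ of one of them.
\end{Lemma}
\begin{proof}
By \cite[Lem.~3.1]{Ng}, $P$ lies in an ideal triangle $\Delta$, which we normalize to be $(0,1,\infty)$. It is covered by the three images of
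$$
U=\{0\leq\Re z\leq1,\ \Im z\geq\sqrt3/2\}
$$
under its rotations. So it suffices to treat a geodesic $\gamma$ that supports $P$ at a point $z\in U$, using the center of $\Delta$ and at most two further points.

If $\gamma$ has an endpoint in $[-1,2]$, then it contains a point of height $\sqrt3/2$ with real part in $[-1,2]$. This point is at bounded distance from the center of $\Delta$.

Otherwise, $\gamma$ is a semicircle with endpoints $k<-1$ and $k'>2$. Its height $\sqrt{(x-k)(k'-x)}$ varies by a factor of at most $2$ for $x\in[0,1]$. If $P$ is above $\gamma$, then $\Im z$ is within a factor $2$ of $h_-=\inf_P\Im$. If $P$ is below $\gamma$, then $\Im z$ is within a factor $2$ of $h_+=\sup_P\Im$. So $z$ is at bounded distance from $\imath h_-$ or $\imath h_+$.
\end{proof}

\subsection{Tiles with many sides}
\begin{Proposition}\label{prop:many}
For every $k\geq1$, some torus with $3k$ marked points has a tile with at least $k^2$ sides.
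\end{Proposition}
\begin{proof}
We will perturb the $k^2$ right triangles formed by $k$ diameters of a circle and $k$ further points on it. Identify $q=(\xi,\zeta)\in\R^2$ with the quadratic form such that $q(e^{\imath t})=\xi\cos2t+\zeta\sin2t$. The metrics $|\cdot|^2+q$ with $|q|<1$ form the Klein model of $\Hh$.

\medskip
\noindent{\em Step 1: an arrangement of lines.} Choose distinct $\theta_1,\dots,\theta_k\in(0,\pi/2)$, and put $a_i=e^{\imath\theta_i}$. For a large constant $\kappa$, set
$$
m_i=(i\kappa,\cos\theta_i),\qquad r_i=-i\kappa-\sin\theta_i,\qquad
\Phi_i(t,q)=q(e^{\imath t})-q(a_i)-2\,e^{\imath t}\cdot m_i-2r_i,
$$
where the dot is the Euclidean scalar product. With $q_i=(-\sin\theta_i,\cos\theta_i)$, we have
$$
\Phi_i(0,q)=2\sin\theta_i\,(1-q\cdot q_i),\qquad
\partial_t\Phi_i(0,q)=2(\zeta-\cos\theta_i),\qquad
\partial_t^2\Phi_i(0,q)=2i\kappa-4\xi.
$$
For $l\neq i$, also set
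$$
\Psi_{il}^\pm(q)=q(a_l)-q(a_i)+2(r_l-r_i)\pm2\,a_l\cdot(m_l-m_i).
$$
This equals $2\kappa(i-l)(1\mp\cos\theta_l)$ plus terms independent of $\kappa$. Fix $\kappa>4$ so large that no $\Psi^\pm_{il}$ vanishes on the disc $|q|\leq2$.

For small $t$, the affine equations $\Phi_i(t,q)=\partial_t\Phi_i(t,q)=0$ have a unique solution $q_i(t)$, close to $q_i$. By strict convexity in $t$, we have $\Phi_i(t',q_i(t))>0$ for small $t'\neq t$. For $l\neq i$, we have $\Phi_l(t',q_i(t))>0$ for small $t,t'$, because $q_i\cdot q_l<1$.

Fix distinct small numbers $t_1,\dots,t_k$. At the point $q_i(t_j)$, which lies in the disc $|q|<2$, the function $\Phi_i(t_j,\cdot)$ vanishes and the other $k^2-1$ such functions are positive. So each of the $k^2$ lines $\Phi_i(t_j,\cdot)=0$ contains a side of the region of this disc where all the functions are positive. This property survives small perturbations of the functions.

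\medskip
\noindent{\em Step 2: the surface.} For small $\eta\geq0$, let $Z_\eta$ consist of the $3k$ points
$$
X_j=e^{\imath t_j},\qquad Y_i^\pm=\pm(1+\eta r_i)a_i+\eta m_i.
$$
They are in strictly convex position. The right triangles with vertices in $Z_0$ are those with a hypotenuse $Y_i^+Y_i^-$.

Choose a lattice $\Omega$ with no nonzero vector shorter than $3$, such that every right triangle with vertices in $Z_0+\Omega$ has them in a single translate of $Z_0$. The last requirement only excludes the zeros of countably many nonzero polynomials in a basis of $\Omega$. Mark the image of $Z_\eta$ on $\R^2/\Omega$. For small $\eta$, all the triangles $Y_i^+X_jY_i^-$ are embedded.

Consider the metrics $Q=|\cdot|^2+\eta q$ with $|q|\leq2$. Suppose that an embedded triangle is right-angled for one of them. Its area is bounded above and its legs are bounded below, uniformly for small $\eta$. So its sides are bounded, and up to $\Omega$ its labelled vertices range over a finite list independent of $\eta$. By continuity, for small $\eta$ its hypotenuse is some $Y_i^+Y_i^-$ and its third vertex $X$ is in $Z_\eta$. Now
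$$
Q(Y_i^+-X,Y_i^--X)=Q(X-\eta m_i)-(1+\eta r_i)^2Q(a_i).
$$
This equals $\eta\Phi_i(t_j,q)+O(\eta^2)$ for $X=X_j$, and $\eta\Psi^\pm_{il}(q)+O(\eta^2)$ for $X=Y_l^\pm$. Hence, for small $\eta>0$, the geodesics of $\Lc$ meeting the disc $|q|\leq2$ are exactly $k^2$ small perturbations of the lines of Step 1. They all bound the same tile.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sides}}
\begin{proof}
The cone angles of the original surface have sum $\pi(4g-4+2n)$, so $N\leq8g-8+4n$ on the orienting cover.

Let $\gamma\in\Lc$ contain a side of a tile $P$. It joins the slopes of two sides of an embedded triangle $T$, and it passes within distance $r$ of one of the points $z$ of Lemma~\ref{lm:seven}. By compactness, the angle $\alpha$ between these two sides in the metric $Q_z$ lies in $[2\theta,\pi-2\theta]$, for some $\theta>0$ depending only on $r$.

Let $s$ be the shorter of the two sides. The angle of $T$ at the other end of $s$ is at least $(\pi-\alpha)/2\geq\theta$. So $s$, suitably oriented, is $\theta$-wide for $Q_z$. By Lemma~\ref{lm:wide}, $\gamma$ has an endpoint in a set of at most $7C_\theta N^2$ slopes. A point of $\partial\Hh$ is an endpoint of at most two geodesics supporting $P$, so $P$ has at most $14C_\theta N^2$ sides.

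The second assertion is Proposition~\ref{prop:many}.
\end{proof}

\section{Areas of the iso-Delaunay tiles}\label{sec:Del}
Let $\Sc$ be the space of quadratic forms on $\R^2$, with the Lorentzian product defined by $\langle Q,Q\rangle=\det Q$. Let $\Lambda$ be the cone of positive semidefinite forms, and put $\|Q\|=\sqrt{\det Q}$ on $\Lambda$. This cone is self-dual. Its extreme rays are the null rays, spanned by squares of linear forms. Two nonzero elements of $\Lambda$ are orthogonal only if they lie on the same null ray.

We identify polyhedral cones in $\Lambda$ with convex polygons in $\Hh\cup\partial\Hh$. The word triangle will allow ideal vertices. We write $u\otimes w$ for the endomorphism $Q\mapsto\langle w,Q\rangle u$ of $\Sc$.

\subsection{A family of quadrilaterals}
\begin{Lemma}\label{lm:quad}
Let $u_1,\dots,u_4\in\Lambda$ span distinct null rays, in cyclic order. The quadrilateral with vertices $u_i+u_{i+1}$, $i\in\Z/4\Z$, has area less than $\pi$.
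\end{Lemma}
\begin{proof}
Write $u_i=\det(e_i,\cdot)^2$ with $e_i\in\R^2$, and put $\lambda_{ij}=|\det(e_i,e_j)|$. Let
$$
(a,b,c,d)=(\lambda_{12},\lambda_{23},\lambda_{34},\lambda_{41}),\qquad e=\lambda_{13},\qquad f=\lambda_{24}.
$$
Ptolemy's relation reads $ef=ac+bd$. Our quadrilateral is obtained from the ideal quadrilateral $u_1u_2u_3u_4$ by removing four corners.

Normalize $e_2=(1,0)$ by a matrix of determinant one. Then $u_2=\infty$. The points $u_1+u_2$ and $u_2+u_3$ have heights $1/a$ and $1/b$, and their real parts differ by $e/(ab)$. A triangle with vertices $\infty,z,z'$ has area $2\arctan\big(|\Re(z-z')|/\Im(z+z')\big)$. So the corner at $u_2$ has area $2\arctan\frac e{a+b}$. The area we seek is therefore $2\pi-2(\alpha+\beta)$, where
$$
\alpha=\arctan\frac e{a+b}+\arctan\frac e{c+d},\qquad
\beta=\arctan\frac f{b+c}+\arctan\frac f{d+a}.
$$

We must show that $\alpha+\beta>\pi/2$, and we may assume that $\alpha,\beta<\pi/2$. The addition formula for the tangent gives
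$$
\tan\alpha\,\tan\beta>\frac{ef\,(a+b+c+d)^2}{(a+b)(c+d)(b+c)(d+a)}.
$$
The denominator equals
$$
ef\big(ac+bd+(a+c)(b+d)\big)+bd(a^2+c^2)+ac(b^2+d^2).
$$
Since $ac$ and $bd$ are at most $ef$, this is at most the numerator. Hence $\tan\alpha\,\tan\beta>1$.
\end{proof}

\subsection{Decompositions of the identity}
\begin{Proposition}\label{prop:convex}
Suppose that
\begin{equation}\label{eq:id}
\Id=\sum_{i=1}^mu_i\otimes w_i,\qquad u_i\in\Lambda,\quad w_i\in\Sc,
\end{equation}
and that the cone $K=\{Q:\langle w_i,Q\rangle\geq0\text{ for all }i\}$ has nonempty interior. Then $K\subset\Lambda$, and either $K$ is contained in a triangle or $\Aa(K)<\pi$.
\end{Proposition}
\begin{proof}
The inclusion $K\subset\Lambda$ is immediate from \eqref{eq:id}. For the second assertion we are free to enlarge $K$.

\medskip
\noindent{\em Step 1: the case of an ideal vertex.} Suppose that $K$ contains a null vector $u\neq0$. Apply \eqref{eq:id} to $u$. Since $u$ is extreme, for each $i$ either $u_i\in\R u$ or $\langle w_i,u\rangle=0$. Merge all the terms of the first kind into one. The new decomposition defines a polygon containing $K$, all of whose sides but at most one pass through $u$. This polygon is a triangle.

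\medskip
\noindent{\em Step 2: an inscribed ellipse.} Fix $o$ in the interior of $K$. Consider the set of $t\geq0$ for which $\Id$ belongs to the convex cone
$$
\mathcal K_t=\Big\{\sum_iu_i'\otimes(w_i+to):u_i'\in\Lambda\Big\}.
$$
This set contains $0$. It is closed, because the equation $\sum_i\langle u_i',o\rangle\langle w_i+to,o\rangle=\langle o,o\rangle$ bounds the $u_i'$ (we may assume that all $w_i\neq0$). It is bounded, because for large $t$ the cone defined by the $w_i+to$ is not contained in $\Lambda$.

Replace $w_i$ by $w_i+to$ for the largest such $t$, and change the $u_i$ accordingly. This enlarges $K$, and now $\Id\notin\mathcal K_t$ for all $t>0$. By Step 1, we may assume that $K$ is compact in $\Hh$.

For $t>0$, separation gives an endomorphism $L_t$ of norm one such that $\tr L_t\leq0$ and $\langle w_i+to,L_tu\rangle\geq0$ for all $i$ and all $u\in\Lambda$. Passing to a limit as $t\to0$, we obtain $L\neq0$ with
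$$
L\Lambda\subset K,\qquad\tr L\leq0.
$$
By \eqref{eq:id}, $\tr L=\sum_i\langle w_i,Lu_i\rangle$. Every term is nonnegative, so every term vanishes. Moreover $L^*w_i\in\Lambda$, by self-duality. Hence, whenever $u_i\neq0$, we have $L^*w_i=c_iu_i$ with $c_i\geq0$, and $u_i$ is null if $c_i>0$. Composing \eqref{eq:id} with $L$ gives
$$
L=\sum_ic_i\,u_i\otimes u_i.
$$

If only one or two null rays occurred in this sum, then $L\Lambda$ would contain a nonzero null vector, contrary to the compactness of $K$. So the rays that occur span $\Sc$. Thus $L$ is self-adjoint and $\langle Q,LQ\rangle>0$ for $Q\neq0$. In particular $L$ is invertible, and $E=L\Lambda$ is a compact ellipse in $\Hh$.

Normalize null vectors by $\langle u,o\rangle=1$. Call a finite set $U$ of such vectors {\em balanced} if $L=\sum_{u\in U}c_u\,u\otimes u$ with all $c_u\geq0$. The coefficients are bounded, since their sum is $\langle o,Lo\rangle$. For a balanced set we have
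\begin{equation}\label{eq:bal}
Q=\sum_{u\in U}c_u\langle u,L^{-1}Q\rangle\,u\qquad\text{for all }Q\in\Sc.
\end{equation}
Therefore
$$
K(U)=\{Q:\langle u,L^{-1}Q\rangle\geq0\text{ for all }u\in U\}
$$
is contained in $\Lambda$. It is a polygon circumscribed about $E$. It has one side for each $u\in U$, and this side touches $E$ at $Lu$, an interior point of the side.

Since $w_i=c_iL^{-1}u_i$ when $u_i\neq0$, we have $K\subset K(U)$ for some balanced set $U$. It remains to prove the alternative in the statement for every such $K(U)$.

Writing $u=\ell^2$ for a linear form $\ell$, we can identify the tensors $u\otimes u$ with the binary quartics $\ell^4$. They span a space of dimension five, and any five distinct ones form a basis. By Carath\'eodory's theorem, $U$ has a balanced subset with at most five elements and positive coefficients. Passing to it enlarges $K(U)$. If $|U|=3$, then $K(U)$ is a triangle. Two cases remain.

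\medskip
\noindent{\em Step 3: $|U|=4$.} Let $u_1,\dots,u_4$ be the elements of $U$ in cyclic order. Let $z_i$ be the vertex common to the sides of $u_{i+2}$ and $u_{i+3}$. By \eqref{eq:bal}, $z_i$ is a positive combination of $u_i$ and $u_{i+1}$.

Scale the vertices so that $z_1+z_3=z_2+z_4$. Applying the linear form $c_{u_i}\langle u_i,L^{-1}\cdot\rangle$ to this relation shows that $u_i$ has the same coefficient in $z_{i-1}$ and in $z_i$. After rescaling the $u_i$, we thus have $z_i=u_i+u_{i+1}$. Lemma~\ref{lm:quad} gives $\Aa(K(U))<\pi$.

\medskip
\noindent{\em Step 4: $|U|=5$.} Keep four elements of $U$ fixed, and move the fifth in the arc between its neighbors $\ell_0^2$ and $\ell_1^2$. For a suitable choice of signs, this arc is parametrized up to scale by
$$
u(t)=t^{-1}(\ell_0+t\ell_1)^2,\qquad t>0.
$$
The five coefficients of $L$ depend continuously on $t$. Let $J$ be the maximal open interval, containing the initial value, on which they are all positive. Let $\mathcal A(t)$ be the area of the corresponding polygon, for $t\in J$.

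Put
$$
p=L(t^{-1}\ell_0^2+\ell_0\ell_1),\qquad q=L(\ell_0\ell_1+t\ell_1^2).
$$
For any linear forms $\ell,\ell'$ we have $\langle\ell\ell',\ell^2\rangle=0$. So $p$ and $q$ span the two lines of $\Sc$ through the endpoints of the moving side. Their sum is the contact point $Lu(t)$, which is interior to that side. Hence $p$ and $q$ themselves lie in $\Lambda$.

Since $L\ell_0^2$ and $L\ell_1^2$ are in the interior of $\Lambda$, the norm $\|p\|$ strictly decreases on $J$ and the norm $\|q\|$ strictly increases. In particular, neither vanishes on $J$.

As $t$ increases, the side turns infinitesimally about its contact point. It moves inward at $q$, which approaches $L\ell_1^2$, and outward at $p$. Its normal speed at distance $s$ from the contact point is proportional to $\sinh s$. Let $d_p,d_q$ be the distances from the contact point to $p,q$. Then $\mathcal A'(t)$ is a positive multiple of
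$$
\cosh d_p-\cosh d_q
=\frac{\langle p,p+q\rangle}{\|p\|\,\|p+q\|}-\frac{\langle q,p+q\rangle}{\|q\|\,\|p+q\|}
=\frac{\cosh(d_p+d_q)-1}{\|p+q\|}\,\big(\|q\|-\|p\|\big).
$$
So $\mathcal A'$ has the sign of a strictly increasing function. Starting from the initial value, we can therefore move toward one end of $J$ so that $\mathcal A$ strictly increases all the way.

At that end we obtain a balanced set $U'$, since the coefficients are bounded. Either $U'$ has four elements, or one of its coefficients vanishes. By the previous cases, $\Aa(K(U'))\leq\pi$.

Finally, the area of a polygon is the sum of its exterior angles minus $2\pi$. These angles depend continuously on the sides, including when two sides merge or a vertex becomes ideal. So $\mathcal A$ tends to $\Aa(K(U'))$, and $\Aa(K(U))<\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Del}}
\begin{proof}
Let $D$ be an iso-Delaunay tile, and fix a triangulation that is Delaunay on $D$. For an edge $e$, identified with its period, put $u_e=\det(e,\cdot)^2\in\Lambda$.

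Let $T$ be a triangle with side vectors $e_1+e_2+e_3=0$, and let $\delta_T=|\det(e_1,e_2)|$. Selling's formula states that, for every $Q\in\Sc$,
$$
\delta_T\,Q=\sum_{i\in\Z/3\Z}\frac{-Q(e_{i+1},e_{i+2})}{\delta_T}\,u_{e_i}.
$$
To check it, evaluate both sides at $e_1,e_2,e_3$. If $Q$ is positive definite, the coefficient of $u_{e_i}$ is $\|Q\|$ times the cotangent of the angle opposite $e_i$. Summing over all the triangles, we get
\begin{equation}\label{eq:Selling}
2\Aa(M)\,Q=\sum_e\langle w_e,Q\rangle\,u_e,
\end{equation}
for vectors $w_e\in\Sc$ such that $\langle w_e,Q\rangle=\|Q\|(\cot\alpha_e+\cot\beta_e)$ for positive definite $Q$. Here $\alpha_e$ and $\beta_e$ are the angles opposite $e$. Each $w_e$ is nonzero, because the two triangles adjacent to $e$ contribute positive terms to $\langle w_e,u_e\rangle$.

On $D$ we have $\alpha_e+\beta_e\leq\pi$, so $\langle w_e,Q\rangle\geq0$ for every $e$. By Proposition~\ref{prop:convex}, $\Aa(D)\leq\pi$, and equality forces $D$ to be an ideal triangle.

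Suppose that $D$ is an ideal triangle. Its vertices $v_1,v_2,v_3$ form a basis of $\Sc$. For each edge $e$, there is thus some $j$ with $\langle w_e,v_j\rangle>0$. Apply \eqref{eq:Selling} to the extreme vector $v_j$: it shows that $u_e$ is proportional to $v_j$. So the edges of the triangulation have only three slopes, and any two adjacent triangles form a parallelogram. By Lemma~\ref{lm:par}, $(M,\Sig)$ is of Farey type.

Conversely, the iso-Delaunay tessellation of a surface of Farey type is the Farey tessellation \cite{Vee11}, whose tiles have area $\pi$.
\end{proof}

\end{document}
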